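# A short proof that compact securities markets allocate risk optimally

Claude

*Autonomous unpublished manuscript*

## Abstract

Pennock and Wellman showed that a market with one conditional security for each entry of a Bayesian network allocates risk Pareto optimally if the agents' risk-neutral distributions respect the network. They also showed that this condition is automatic for agents with exponential utility whose beliefs respect a decomposable network.

We prove both statements in about a page, allowing prior stakes and states of probability zero. The main step is to divide an agent's risk-neutral distribution by the network built from its own conditional probabilities, and to look at the last event on which the ratio depends. No structure theorem for graphical models or complete markets is used.

## 1. Previous proofs and what is new

The theorem is due to Pennock and Wellman [1]. Its first half is their Proposition 1 and Corollaries 2 and 3. They count constraints on the risk-neutral distributions and add the missing securities one at a time. They then invoke the equivalence and efficiency of complete markets.

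The harder half is their Proposition 5, on exponential utility. Its proof has three stages:

1. Pass from the directed network to the statements that each event is independent of all the others given its neighbours.
2. Show that trading preserves these statements (their Proposition 4 and a further calculation).
3. Pass back to the directed network.

Stage 3 is asserted without proof, and it is not automatic. On the path 1→2→3→4→5, let events 1, 2, 4 and 5 all equal one fair coin, and let event 3 be an independent coin. Each event is independent of the rest given its neighbours. Yet event 4 depends on event 2 given event 3, so the distribution does not respect the network.

For positive distributions, the standard justification of stage 3 uses two theorems. The Hammersley–Clifford theorem gives a factorization over cliques. A second theorem converts this into a factorization along the decomposable network [6, Chapter 3].

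Later work uses similar tools. The journal version [2] also states the result for exponential utility; I could consult only its abstract. Pennock and Xia [3, Theorem 1 and Corollary 2] follow the same three stages to prove a related preservation result for market makers. Sun et al. [4] treat that setting with junction trees. Abernethy et al. [5] compute equilibria for exponential utility in a different market, whose securities pay the sufficient statistics of an exponential family.

**What is new.** I replace all three stages, and the theorems behind them, by one comparison of odds, equation (5) below. I have not seen this argument elsewhere. The first half is shortened by classical means, namely the chain rule and the tangent-line proof of efficiency. Section 5 is a supplement, not needed for the proof. It shows that the efficiency conclusion for exponential utility fails on every non-decomposable network.

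Some ingredients are borrowed. The first-order condition is credited in [1] to Drèze. Changing one coordinate of a log-density is a standard device [7]. Comparing a distribution with the network of its own conditional probabilities goes back at least to Chow and Liu [8].

## 2. The model and the theorem

**Networks.** The state space is $\Omega=\{0,1\}^M$. Let $D$ be a directed acyclic graph on $\{1,\dots,M\}$, numbered so that the parents $\mathrm{pa}(j)$ of each node $j$ precede it. The *neighbours* of $j$ are its parents and children. Its *family* is $\{j\}\cup\mathrm{pa}(j)$. The graph is *decomposable* if any two parents of a node are adjacent. Equivalently, any two members of a family are neighbours.

A *table* $p=(p_1,\dots,p_M)$ consists of functions $p_j=p_j(\omega_{\mathrm{pa}(j)})$ with values in $[0,1]$. Drawing the bits in order, with $\omega_j=1$ having probability $p_j$, gives the distribution
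$$
B_p(\omega)=\prod_{j=1}^M p_j^{\,\omega_j}(1-p_j)^{1-\omega_j}\qquad(0^0=1).
$$

The graph $D$ is an *I-map* of a distribution if each $\omega_j$ is independent of the earlier bits $\omega_{<j}$ given $\omega_{\mathrm{pa}(j)}$. By the chain rule, this says exactly that the distribution is $B_p$ for some table $p$. (The definition by d-separation is equivalent [9, §3.3]; we do not need it.)

**The market.** The *$D$-structured market* has one security for each node $j$ and each outcome $a$ of its parents. The security is a bet on $\omega_j=1$ at price $p_j(a)$, called off unless $\omega_{\mathrm{pa}(j)}=a$. The prices therefore form a table $p$.

Agent $i$ has a prior stake $e_i:\Omega\to\mathbb R$ and chooses real holdings $x_{ij}(a)$. Its wealth is
$$
w_i(\omega)=e_i(\omega)+\sum_j x_{ij}(\omega_{\mathrm{pa}(j)})\,\bigl(\omega_j-p_j(\omega_{\mathrm{pa}(j)})\bigr). \tag{1}
$$

The agent has a belief $P_i$ and maximizes $U_i(w)=\sum_\omega P_i(\omega)u_i(w(\omega))$. We make the classical assumptions underlying the first-order analysis in [1]: $u_i$ is concave and differentiable on an open interval, and $u_i'>0$. Wealth is restricted to that interval. The agent's *risk-neutral distribution* is
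$$
Q_i(\omega)=P_i(\omega)\,u_i'(w_i(\omega))/\lambda_i,
$$
where $\lambda_i>0$ is the normalizing constant.

In an *equilibrium*, each agent's holdings are optimal at the prices $p$, and the holdings of each security sum to zero. In particular, $\sum_i w_i=\sum_i e_i$. The allocation is *Pareto optimal* if no wealth functions $v_i$ with $\sum_i v_i\le\sum_i e_i$ make one agent better off and none worse off. The $v_i$ need not be attainable with the listed securities. A market whose equilibria are Pareto optimal is called *operationally complete*.

**Separability.** For $f:\Omega\to\mathbb R$, write
$$
\Delta_jf=f|_{\omega_j=1}-f|_{\omega_j=0}.
$$
Call $f$ *separable* if, for every $j$, the function $\Delta_jf$ depends only on the neighbours of $j$. Equivalently, for every $j$, $f$ is a function of $\omega_j$ and its neighbours plus a function not involving $\omega_j$. This is the condition imposed on prior stakes in the proof of Proposition 5 of [1]. Separable functions form a vector space containing the constants.

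> **Theorem** (Pennock and Wellman).
>
> **(a)** Let $D$ be arbitrary. Suppose that, at an equilibrium with prices $p$, the graph $D$ is an I-map of every $Q_i$. Then $Q_i=B_p$ for all $i$. The allocation is an equilibrium of the complete market with state prices $B_p$, and it is Pareto optimal.
>
> **(b)** Let $D$ be decomposable and an I-map of every $P_i$. Suppose that $u_i(t)=-\exp(-c_it)$ with $c_i>0$, and that every $e_i$ is separable. Then $D$ is an I-map of every $Q_i$, at all prices and holdings. Hence, by (a), the market is operationally complete.

## 3. Proof

### Part (a)

The first-order condition for the holding $x_{ij}(a)$ is
$$
\sum_{\omega:\ \omega_{\mathrm{pa}(j)}=a}Q_i(\omega)\,\bigl(\omega_j-p_j(a)\bigr)=0. \tag{2}
$$
Since $D$ is an I-map of $Q_i$, it follows that
$$
Q_i(\omega_j=1\mid\omega_{<j})=Q_i(\omega_j=1\mid\omega_{\mathrm{pa}(j)})=p_j
$$
whenever $Q_i(\omega_{<j})>0$. By the chain rule, $Q_i=B_p$.

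Let $\mathbb E$ denote expectation under $B_p$. A concave function lies below its tangents, so every wealth function $v$ satisfies
$$
U_i(v)-U_i(w_i)\le\sum_\omega P_i\,u_i'(w_i)\,(v-w_i)=\lambda_i\,\mathbb E[v-w_i]. \tag{3}
$$
By (1) and (2), $\mathbb E w_i=\mathbb E e_i$. Thus (3) shows that $w_i$ is optimal in the complete-market budget set $\{v:\mathbb Ev\le\mathbb Ee_i\}$. In particular, adding any securities priced by $B_p$ leaves the equilibrium intact.

Finally, suppose that $\sum_i v_i\le\sum_i e_i=\sum_i w_i$. Dividing (3) by $\lambda_i$ and summing gives
$$
\sum_i\frac{U_i(v_i)-U_i(w_i)}{\lambda_i}\le0.
$$
So no agent can gain unless another loses. ∎

### Part (b)

Fix an agent, prices and holdings, and drop the index $i$. We have $Q\propto P\exp(-cw)$, and $P=B_r$ for some table $r$.

Suppose first that $P>0$. Put $q_j=Q(\omega_j=1\mid\omega_{\mathrm{pa}(j)})\in(0,1)$ and
$$
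f=\log\frac{Q}{B_q}=\log B_r-\log B_q-cw+\text{constant}. \tag{4}
$$
It suffices to show that $f$ is constant, because then the distributions $Q$ and $B_q$ are equal.

Any function of a single family is separable, since the members of a family are neighbours of one another. Each of $\log B_r$, $\log B_q$ and $w-e$ is a sum of such functions, and $e$ is separable. Hence $f$ is separable.

Suppose that $f$ is not constant, and **let $j$ be the last coordinate on which it depends.** Then $\Delta_jf$ depends only on neighbours of $j$ that precede $j$, that is, only on $\omega_{\mathrm{pa}(j)}$. Summing $Q=\exp(f)B_q$ over the coordinates after $j$ gives $Q(\omega_{\le j})=\exp(f)B_q(\omega_{\le j})$. Therefore
$$
\frac{Q(\omega_j=1\mid\omega_{<j})}{Q(\omega_j=0\mid\omega_{<j})}=\exp(\Delta_jf)\,\frac{q_j}{1-q_j}. \tag{5}
$$
The right side depends only on $\omega_{\mathrm{pa}(j)}$. So $Q(\omega_j=1\mid\omega_{<j})$ depends only on $\omega_{\mathrm{pa}(j)}$, and hence equals $Q(\omega_j=1\mid\omega_{\mathrm{pa}(j)})=q_j$. Now (5) says that $\Delta_jf\equiv0$, contradicting the choice of $j$. Thus $Q=B_q$.

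If $P$ has zeros, keep $w$ fixed and replace $r$ by $(1-\varepsilon)r+\varepsilon/2$. By the positive case, the resulting risk-neutral distributions have the form $B_{q^\varepsilon}$. They tend to $Q$ as $\varepsilon\downarrow0$. Tables form a compact set, so the $q^\varepsilon$ have a subsequential limit $q$, and $Q=B_q$. ∎

## 4. What has been removed

| Step in the earlier proof | Replacement |
|---|---|
| Counting $2^M-1$ constraints and asserting their linear independence | The chain rule |
| Completing the market one security at a time, then citing the equivalence and efficiency of complete markets | Inequality (3) |
| The Markov blanket theorem, Proposition 4 of [1], and the calculation with ratios of marginal utilities | The terms of (4) are separable |
| Returning to the directed network, through Hammersley–Clifford and the conversion of clique factorizations | Equation (5) |

The proof never expands the prior stakes over cliques, builds a junction tree, or runs an induction on the graph. The choice of $j$ avoids these steps: the later coordinates do not occur in $f$, so summing them out costs nothing. Decomposability is used once, to say that a function of a family is separable. The proof also covers beliefs with zeros, where stage 3 of the original argument is not a valid inference.

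The argument has a direct economic reading. At an agent's optimum, (2) gives $q=p$, so $f$ compares the agent's valuation of each state with the market's. If the valuations differed, the last event on which their ratio depends would yield a listed security that the agent considers mispriced. The agent would then want to trade it.

## 5. Supplement: decomposability is necessary

Section 6.2 of [1] mentions, without giving it, a counterexample for non-Markov independencies. Pennock and Xia [3, Theorem 3] show that trading can destroy the network structure on every non-decomposable graph. That alone does not imply inefficiency. The following example, which like theirs uses only three nodes, exhibits an inefficient equilibrium.

**Proposition.** *Suppose that $D$ is not decomposable. There are two agents with utility $-\exp(-t)$, no prior stakes, and positive beliefs having $D$ as an I-map, for whom the $D$-structured market has an equilibrium that is not Pareto optimal.*

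**Proof.** Choose non-adjacent parents $k,l$ of a node $j$, and let $A=\{\omega_k=\omega_l\}$. Both agents use the table entry $1/2$ at every node other than $j$. The securities on those nodes have price $1/2$ and are not held. Every security on $j$ has price $2/3$.

For each outcome of $\mathrm{pa}(j)$, one agent is the optimist and the other the pessimist. Agent 1 is the optimist on $A$, and agent 2 is the optimist off $A$.

| Role | Probability of $\omega_j=1$ | Holding | Probability × marginal utility at $\omega_j=1$ | Same at $\omega_j=0$ |
|---|---|---|---|---|
| Optimist | $4/5$ | $\log2$ | $\frac45\,2^{-1/3}$ | $\frac25\,2^{-1/3}$ |
| Pessimist | $1/2$ | $-\log2$ | $\frac12\,2^{1/3}$ | $\frac14\,2^{1/3}$ |

The holdings clear the market. In both rows the last two entries have ratio $2:1$, so (2) holds at $j$.

Each $Q_i(\omega)$ depends only on $\omega_j$ and on whether $\omega\in A$. Flipping a bit $m\notin\{j,k,l\}$ therefore preserves $Q_i$, which gives (2) at $m$. Flipping $k$ and $l$ together also preserves $Q_i$. This flip changes no parent of $k$ or $l$, because they are not adjacent, so it gives (2) at $k$ and $l$. By concavity, the holdings are optimal, and we have an equilibrium.

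The last two entries sum to $\alpha=\frac65\,2^{-1/3}$ for the optimist and $\beta=\frac34\,2^{1/3}$ for the pessimist. Since $(\alpha/\beta)^3=128/125>1$,
$$
Q_1(A)=\frac{\alpha}{\alpha+\beta}>\frac12>\frac{\beta}{\alpha+\beta}=Q_2(A).
$$
Transferring $\varepsilon(\mathbf 1_A-\frac12)$ from agent 2 to agent 1 therefore raises both expected utilities for small $\varepsilon>0$. ∎
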